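\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbin}{b_{\rm bin}}
\newcommand{\bcr}{b_{\rm cr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\osc}{\mathop{\rm osc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Equilibrium of a non-ideal electrolyte in a porous medium: optimal conditions for existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Poisson--Boltzmann equation for an $N$-component electrolyte in a charged porous medium, with activity coefficients given by the mean spherical approximation (MSA). Allaire, Brizzi, Dufr\^eche, Mikeli\'c and Piatnitski proved that it has a solution when the characteristic packing fraction is small and the coupling parameter $b=L_B\max_j z_j^2/\sigma_j$ is less than $6+4\sqrt2$. They left uniqueness open. Our first result removes both assumptions: an equilibrium exists as soon as the wall charge is less than the charge of close-packed counterions of highest valency, and this condition on the total charge is optimal. Our second result is a necessary and sufficient algebraic criterion for uniqueness to hold for all data. For binary electrolytes it is satisfied when $b\le\bbin\approx11.868$, whatever the diameters, and this constant is sharp. For equal diameters and valency ratios up to $10$, the exact threshold is $\bcr\approx12.726$. For any electrolyte with $b\le5$, the criterion holds if and only if $z_j/\sigma_j^3$ is a nondecreasing function of the valency $z_j$. Finally, we show that the solution found by Allaire et al.\ at small packing fraction is always unique.
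\end{abstract}

\end{frontmatter}

\section{Introduction}

An electrolyte filling the pores of a charged solid rearranges itself so as to screen the walls. The resulting equilibrium is the starting point for the derivation of macroscopic electrokinetic laws. The transport equations are linearized around it and then homogenized, so that the equilibrium concentrations become the coefficients of the cell problems \cite{AMP,MP}. For an {\bf ideal} electrolyte, the equilibrium solves the classical Poisson--Boltzmann equation, which is monotone.

At higher concentrations the size of the ions and their correlations matter. Allaire, Brizzi, Dufr\^eche, Mikeli\'c and Piatnitski \cite{ABDMP} describe them by a simplified {\bf mean spherical approximation} (MSA). There are $N$ species, with diameters $\sigma_j>0$ and nonzero integer valencies
$$
z_1<z_2<\dots<z_N,\qquad z_1<0<z_N .
$$
In terms of the number densities $n_j^*$ and of the Bjerrum length $L_B>0$, the activity coefficients are
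\begin{gather}
\ln\gamma_j=p(\xi)-\frac{L_B\Gamma z_j^2}{1+\Gamma\sigma_j},\qquad
p(\xi)=\xi\,\frac{8-9\xi+3\xi^2}{(1-\xi)^3},\label{activity}\\
\xi=\frac\pi6\sum_k n_k^*\sigma_k^3<1,\qquad
\Gamma^2=\pi L_B\sum_k\frac{n_k^*z_k^2}{(1+\Gamma\sigma_k)^2}.\label{screen}
\end{gather}
Here $\xi$ is the packing fraction and $\Gamma>0$ is the screening parameter. Theorem 2 of \cite{ABDMP} provides an equilibrium under two assumptions: a characteristic value $\xi_c$ of $\xi$ is small enough, depending on the other data, and
\begin{equation}\label{old}
b:=L_B\max_j\frac{z_j^2}{\sigma_j}<6+4\sqrt2\approx11.657 .
\end{equation}
Condition \eqref{old} serves to express the concentrations as functions of the potential. Uniqueness is left open in \cite{ABDMP}, even under these assumptions.

The closest other work is that of Ern, Joubaud and Leli\`evre \cite{EJL}. For two species with prescribed mean concentrations and a linear approximation of $p$, they obtain existence and uniqueness under conditions which make the bulk free energy convex. Ionic condensation in the MSA was studied numerically in \cite{J}. For other steric models, convex free energies are analyzed in \cite{Li,LL} and multiple solutions are constructed in \cite{LE}. Saturation of the counterions is well known in physics \cite{BAO,MaP}, and the role of valency-to-volume ratios was pointed out in \cite{ZWL}.

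Our goal is to treat \eqref{activity}--\eqref{screen} in the whole range of its parameters. There are two obstacles. Without \eqref{old}, the concentrations can be multivalued functions of the potential. Moreover, for unequal diameters the chemical potentials do not derive from a free energy, so that convexity cannot be used. We rely instead on the topological degree of the map from concentrations to chemical potentials.

Section \ref{sec2} gives the dimensionless problem and Section \ref{sec3} states the results. The algebraic equations are studied in Section \ref{sec4}. Existence is proved in Section \ref{sec5}, together with uniqueness for small $\xi_c$. Section \ref{sec6} establishes the criterion for uniqueness, from which explicit thresholds are derived in Section \ref{sec7}.

\section{Non-dimensional form}\label{sec2}

We use the scaling of \cite{ABDMP}. Given a characteristic concentration $n_c$ and a characteristic diameter $\sigma_c$, put
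$$
n_j=\frac{n_j^*}{n_c},\quad \xi_c=\frac\pi6n_c\sigma_c^3,\quad
v_j=\xi_c\Big(\frac{\sigma_j}{\sigma_c}\Big)^3,\quad
b_j=\frac{L_Bz_j^2}{\sigma_j},\quad s_j=\Gamma\sigma_j .
$$
Thus $\xi=v\cdot n$ and $b=\max_j b_j$. The concentrations range over
$$
\cO=\{n\in(0,\infty)^N:\ v\cdot n<1\}.
$$
The second equation of \eqref{screen} has a unique positive root $\Gamma=\Gamma(n)$, which is real analytic in $n$. The chemical potentials $\mu_j=\ln(n_j\gamma_j)$ read
\begin{equation}\label{mu}
\mu_j(n)=\ln n_j+p(\xi)-g_j(\Gamma),\qquad g_j(\Gamma)=\frac{b_js_j}{1+s_j}\in(0,b).
\end{equation}

Lengths are measured in units of the pore size. The fluid occupies a connected open subset $G$ of a flat torus $\mathbb T$ of dimension $d\ge2$. Its boundary is smooth and nonempty, and $G$ lies on one side of it. This covers both the fluid part $Y_F$ of the periodicity cell and the rescaled porous medium $\ep^{-1}\Omega^\ep$ of \cite{ABDMP}. The reservoir has concentrations $n^\infty\in\cO$ with $z\cdot n^\infty=0$, and we write $\mu^\infty=\mu(n^\infty)$.

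An {\bf equilibrium} is a pair $(\Psi,n)$, with $\Psi\in H^1(G)$ and $n:G\to\cO$ measurable, such that
\begin{equation}\label{PB}
\begin{cases}
-\Delta\Psi=\beta\,z\cdot n&\text{in }G,\\
\nabla\Psi\cdot\nu=-N_\sigma\Sigma^*&\text{on }\p G,\\
\mu(n)=\mu^\infty-\Psi z&\text{a.e. in }G,
\end{cases}
\end{equation}
the first two lines being understood in the weak sense. Here $\beta>0$ is the squared ratio of the pore size to the Debye length, $N_\sigma>0$ is a constant, and $\Sigma^*\in L^\infty(\p G)$ describes the surface charge. Under \eqref{old}, elimination of $n$ gives the MSA Poisson--Boltzmann equation of \cite{ABDMP}. Since $n$ is bounded, elliptic regularity shows that $\Psi$ is bounded. By Lemma \ref{degree} below, the $n_j$ are then bounded away from zero.

We shall use the notation
\begin{gather*}
w_j=\frac{b_js_j}{(1+s_j)^2}=\frac{L_B\Gamma z_j^2}{(1+s_j)^2},\qquad
a_j=\frac{2(1+2s_j)}{1+s_j},\qquad \lambda=\frac{p'(\xi)}{1+\xi p'(\xi)},\\
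W=\sum_jn_jw_j,\qquad D=\sum_jn_jw_ja_j,\qquad \omega_j=\frac{n_jw_j}{W}.
\end{gather*}
The equation for $\Gamma$ is equivalent to $W=\Gamma^3/(\pi n_c)$. Also, $p'(\xi)=(8-2\xi)(1-\xi)^{-4}$ is increasing and at least $8/(1-\xi)$. Consequently
\begin{equation}\label{basic}
Wv_j=\frac{s_j^3}{6},\qquad D\ge2W,\qquad 1\le\lambda<\frac1\xi,\qquad \lambda\to1\ \text{ as }\xi\to1 .
\end{equation}

\section{Equilibrium solutions}\label{sec3}

Integration of \eqref{PB} shows that the mean value of $z\cdot n$ must be
$$
Q=\frac{N_\sigma}{\beta|G|}\int_{\p G}\Sigma^*\,dS .
$$
We compare it with the charge densities $q_-=z_1/v_1<0$ and $q_+=z_N/v_N>0$ of the extreme species at $\xi=1$. We call the electrolyte {\bf ordered} if
$$
\frac{z_1}{\sigma_1^3}\le\frac{z_2}{\sigma_2^3}\le\dots\le\frac{z_N}{\sigma_N^3}.
$$
This is automatic if $N=2$ or if all diameters are equal.

\begin{theorem}\label{exist}
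Let $L_B$, the diameters, $\xi_c$, $n^\infty$, $\beta$ and $G$ be arbitrary.
\begin{enumerate}
\item[(i)] Problem \eqref{PB} has a solution whenever
\begin{equation}\label{cap}
q_-<Q<q_+ .
\end{equation}
\item[(ii)] For an ordered electrolyte, \eqref{cap} is also necessary.
\item[(iii)] For any electrolyte and any $Q\notin(q_-,q_+)$, there is a smooth $\Sigma^*$ with this value of $Q$ for which \eqref{PB} has no solution.
\end{enumerate}
\end{theorem}

Since $|q_\pm|$ is of order $1/\xi_c$, condition \eqref{cap} holds for small $\xi_c$. In this regime, which is that of \cite{ABDMP}, the solution is unique.

\begin{theorem}\label{dilute}
Fix the valencies, the ratios $\sigma_j/\sigma_c$, $n^\infty$, $\beta$, $G$, $N_\sigma\Sigma^*$ and any $B>0$. There is $\xi^{\rm cr}>0$ such that \eqref{PB} has exactly one solution for $\xi_c<\xi^{\rm cr}$ and $b\le B$. If $G=\ep^{-1}\Omega^\ep$ and $\Sigma^*$ is periodic, then $\xi^{\rm cr}$ does not depend on $\ep$.
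\end{theorem}

We now drop all smallness assumptions. An electrolyte has the {\bf uniqueness property} if \eqref{PB} has at most one solution $(\Psi,n)$ for every choice of $G$, $n^\infty$, $\beta$ and $\Sigma^*$. For $n\in\cO$ and $f,h\in\RR^N$, define the (in general nonsymmetric) bilinear form
$$
[f,h]=\sum_jn_jf_jh_j-\lambda\Big(\sum_jn_jf_j\Big)\Big(\sum_jn_jv_jh_j\Big),
$$
and the two functions of $n$
\begin{equation}\label{AB}
\cA=D-[w,w],\qquad \cB=\cA\,[z,z]+[z,w]\,[w,z].
\end{equation}

\begin{theorem}\label{crit}
An electrolyte has the uniqueness property if and only if $\cA\ge0$ and $\cB\ge0$ on $\cO$. If this condition fails, there is a reservoir such that, in every domain $G$ and for all small $\beta$, problem \eqref{PB} has at least two solutions for a suitable constant $\Sigma^*$.
\end{theorem}

To make the criterion explicit, let $\chi(s)=2(1+s)(1+2s)/s$. Its minimum over $s>0$ is the constant $6+4\sqrt2$ of \eqref{old}. Define
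$$
\bbin=\min_{s>0}\Big(\chi(s)+\frac{s^2(1+s)^2}{6}\Big)\approx11.868 .
$$
Let $\bcr\approx12.726$ be the largest $b$ such that
\begin{equation}\label{bcr}
b\le\chi(s)\big(1+\xi p'(\xi)\big)\quad\text{for all $s>0$ with}\quad \xi:=\frac{s^2(1+s)^2}{6b}<1 .
\end{equation}
Since $\xi p'(\xi)$ is increasing, \eqref{bcr} holds exactly for $b\le\bcr$. The number $1/\bcr\approx0.0786$ is the known reduced critical temperature of charged hard spheres in the MSA (see e.g.\ \cite{GT}). The proofs use only the bounds $6+4\sqrt2<\bbin<12$ and $\bcr<12.8$. The two upper bounds follow by taking $s=2/3$ and $s=1/2$ respectively.

\begin{theorem}\label{thresh}
\begin{enumerate}
\item[(i)] The uniqueness property fails if $b>\bcr$. It also fails, for every $L_B>0$, if the electrolyte is not ordered.
\item[(ii)] It holds if $b\le\bbin$ and either $N=2$ or all diameters are equal. For any valencies $z_1<0<z_2$ and any $b>\bbin$, there are diameters for which it fails.
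\item[(iii)] If all diameters are equal and $\max_j|z_j|\le10\min_j|z_j|$, it holds if and only if $b\le\bcr$.
\item[(iv)] If $b\le5$, it holds if and only if the electrolyte is ordered. The constant $5$ cannot be replaced by $6$.
\end{enumerate}
\end{theorem}

For example, consider a binary electrolyte satisfying \eqref{old}, such as the NaCl model computed in \cite{ABDMP}. At every concentration it has exactly one equilibrium if \eqref{cap} holds, and none otherwise. On the other hand, \eqref{old} does not imply the uniqueness property when $N\ge3$.

\begin{remark}
In a periodic medium, a unique equilibrium is invariant under the translations of the lattice. It is therefore the periodic extension of the equilibrium in $Y_F$, around which the homogenization in \cite{ABDMP} is performed. The effective tensor then involves no choice of equilibrium.
\end{remark}

\section{The algebraic equations and their linearization}\label{sec4}

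\begin{lemma}\label{degree}
The map $\mu:\cO\to\RR^N$ is proper, has degree one and has finite fibers.
\end{lemma}

\begin{proof}
Let $\mu^0_j(n)=\ln n_j+p(\xi)$. The equation $\mu^0(n)=m$ is solved uniquely by $\xi e^{p(\xi)}=\sum_jv_je^{m_j}$ and $n_j=e^{m_j-p(\xi)}$. Hence $\mu^0$ is an analytic diffeomorphism of $\cO$ onto $\RR^N$. Its Jacobian matrix
$$
H={\rm diag}(1/n_j)+p'(\xi)\,\mathbf 1v^T,\qquad \mathbf 1=(1,\dots,1)^T,
$$
has determinant $(1+\xi p')/\prod_j n_j>0$. By \eqref{mu}, $\mu\circ(\mu^0)^{-1}$ is a bounded perturbation of the identity. So $\mu$ is proper and has degree one.

For $m\in\RR^N$ and $t>0$, introduce the analytic functions
\begin{equation}\label{F}
n(m,t)=(\mu^0)^{-1}\big(m+g(t)\big),\qquad F(m,t)=\Gamma\big(n(m,t)\big)-t .
\end{equation}
The fiber $\mu^{-1}(m)$ consists of the points $n(m,t)$ with $F(m,t)=0$. These values of $t$ form a compact subset of $(0,\infty)$, which is finite by analyticity.
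\end{proof}

\begin{lemma}\label{lin}
The Jacobian matrix of $\mu$ is $\mu'=H-ww^T/D$, and
\begin{gather}
\det\mu'=\frac{\det H}{D}\,\cA,\qquad z^T{\rm adj}(\mu')\,z=\frac{\det H}{D}\,\cB,\label{dets}\\
\cA=W\sum_j\omega_j\Big(a_j-w_j+\lambda\frac{s_j^3}{6}\Big).\label{Aform}
\end{gather}
The set $\cN=\{n\in\cO:\cA\cB=0\}$ has measure zero.
\end{lemma}

\begin{proof}
We have $\Gamma\p_\Gamma g_j=w_j$ and $\Gamma\p_\Gamma w_j=(3-a_j)w_j$. Differentiating $\sum_j n_jw_j=\Gamma^3/(\pi n_c)$ gives $w\cdot dn=D\,d\Gamma/\Gamma$, whence the formula for $\mu'$. Next, $(H^{-1}h)_j=n_j(h_j-\lambda\sum_kn_kv_kh_k)$, so that $f^TH^{-1}h=[f,h]$. The formulas for the determinant and the inverse of a rank-one perturbation yield \eqref{dets}. Formula \eqref{Aform} follows from \eqref{AB} and \eqref{basic}.

At $n=\tau\mathbf 1$ with $\tau\to0$, the quantity $\cA\sim2W$ is of order $\tau^{3/2}$, $[z,z]$ is positive of order $\tau$, and $[z,w][w,z]=O(\tau^3)$. Thus the analytic function $\cA\cB$ is not identically zero.
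\end{proof}

We call $n\in\cO$ a {\bf state at potential $\psi$} if $\mu(n)=\mu^\infty-\psi z$. In the next two lemmas $\mu^\infty$ may be any vector of $\RR^N$. The letters $c,C$ denote positive constants.

\begin{lemma}\label{asym}
Uniformly over the states at potential $\psi$, we have $z\cdot n\to q_+$ as $\psi\to-\infty$ and $z\cdot n\to q_-$ as $\psi\to+\infty$. Moreover, for all $\psi$,
\begin{equation}\label{slow}
z\cdot n-q_+\le Ce^{-|\psi|}-c\,(1+|\psi|)^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mu},
\begin{equation}\label{comp}
C^{-1}\le n_j\,e^{z_j\psi+p(\xi)}\le C ,
\end{equation}
where $C$ depends only on upper bounds for $b$ and $|\mu^\infty|$. Hence $\xi e^{p(\xi)}$ is comparable to $\sum_je^{-z_j\psi}$, and $\xi\to1$ as $|\psi|\to\infty$. Since $p(\xi)\ge(1-\xi)^{-3}$ for $\xi\ge1/2$, we also get $1-\xi\ge c(1+|\psi|)^{-1/3}$.

The concentrations are bounded, so \eqref{comp} gives $n_j\le Ce^{-|\psi|}$ when $\psi\le0$ and $j<N$, and also when $\psi\ge0$ and $j>1$. The limits follow. For \eqref{slow}, write
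$$
z\cdot n-q_+=\sum_{j<N}(z_j-q_+v_j)\,n_j-q_+(1-\xi)
$$
and note that the term $j=1$ is negative.
\end{proof}

There may be several states at a given potential, and a continuous choice among them need not exist. The next lemma provides a choice whose charge never jumps across zero.

\begin{lemma}\label{select}
There are a closed set $\cZ\subset\RR$ and a Borel map $\psi\mapsto\hat n(\psi)$, with $\hat n(\psi)$ a state at potential $\psi$, such that $r(\psi)=z\cdot\hat n(\psi)$ has the following properties: $r=0$ on $\cZ$, and near each point of $\RR\setminus\cZ$ the function $r$ has a constant sign and is bounded away from zero.
\end{lemma}

\begin{proof}
Let $R(\psi)$ be the set of values of $z\cdot n$ over the states at potential $\psi$. By Lemma \ref{degree} it is nonempty and finite, and the states with potential in a compact interval form a compact set. In particular $\cZ=\{\psi:0\in R(\psi)\}$ is closed. We put $r=0$ on $\cZ$.

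Let $I$ be a component of $\RR\setminus\cZ$, and let $\cO_\pm=\{n\in\cO:\pm z\cdot n>0\}$. For $\psi\in I$ the two degrees $\deg(\mu,\cO_\pm,\mu^\infty-\psi z)$ are well defined. They do not depend on $\psi\in I$, and their sum is one. If the degree on $\cO_+$ is nonzero, then $\max R>0$ throughout $I$, and we put $r=\max R$ there. Otherwise $\min R<0$ throughout $I$, and we put $r=\min R$. By compactness, $r$ is semicontinuous on $I$ and locally bounded away from zero.

Finally, let $\hat n(\psi)$ be the state at potential $\psi$ with charge $r(\psi)$ and least $\Gamma$. The least $\Gamma$ is a lower semicontinuous function of the potential and the charge, and the state is recovered continuously by \eqref{F}. So $\hat n$ is Borel.
\end{proof}

\begin{remark}\label{gauge}
Since $r$ has limits of opposite signs at $\pm\infty$, the set $\cZ$ is not empty. Thus every vector of $\RR^N$ has the form $\mu(n^\infty)+\psi_0z$ with $z\cdot n^\infty=0$. Up to adding a constant to $\Psi$, every $\mu^\infty\in\RR^N$ therefore comes from a neutral reservoir.
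\end{remark}

\section{Existence of solutions}\label{sec5}

As in \cite{ABDMP}, we subtract the solution $U\in H^1(G)\cap L^\infty(G)$, of zero mean, of
$$
-\Delta U=\beta Q\ \text{ in }G,\qquad \nabla U\cdot\nu=-N_\sigma\Sigma^*\ \text{ on }\p G .
$$

\begin{lemma}\label{max}
Let $\rho\in L^\infty(G)$, and let $\Psi$ solve $-\Delta\Psi=\beta\rho$ with the boundary condition of \eqref{PB}. If $\rho>Q$ where $\Psi\le-M$ and $\rho<Q$ where $\Psi\ge M$, then $|\Psi|\le M+\osc U$.
\end{lemma}

\begin{proof}
Test the equation for $\Psi-U$ with $\varphi=(\Psi-U-M+\inf U)^+$. This gives $\int_G|\nabla\varphi|^2=\beta\int_G(\rho-Q)\varphi$. Where $\varphi>0$ we have $\Psi>M$, hence $\rho<Q$. So $\varphi=0$. The lower bound is symmetric.
\end{proof}

Condition \eqref{cap} is of Landesman--Lazer type \cite{LaL}. The treatment of the discontinuities of $r$ below follows ideas from \cite{Ch,Ma}.

\begin{proof}[Proof of Theorem \ref{exist} (i) and (ii)]
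In a first step we regularize the bounded function $r$ of Lemma \ref{select}. Let $r_k$ be its mollification at scale $1/k$, and let $P_k$ and $P$ be the primitives of $r_k$ and $r$ vanishing at $0$. By Lemma \ref{asym} and \eqref{cap}, there are $M,c>0$, independent of $k$, such that $r_k\ge Q+c$ on $(-\infty,-M]$ and $r_k\le Q-c$ on $[M,\infty)$. Hence
$$
V\mapsto\frac12\int_G|\nabla V|^2+\beta\int_G\big(Q\,(V+U)-P_k(V+U)\big)
$$
is coercive and weakly lower semicontinuous on $H^1(G)$. If $V_k$ is a minimizer, then $\Psi_k=V_k+U$ solves $-\Delta\Psi_k=\beta r_k(\Psi_k)$ with the boundary condition of \eqref{PB}.

In a second step we let $k\to\infty$. By Lemma \ref{max} and elliptic regularity, $V_k$ is bounded in $W^{2,q}(G)$ for every finite $q$. Along a subsequence, $V_k\to V$ in $C^1(\overline G)$ and $r_k(\Psi_k)\rightharpoonup\rho$ weakly-$*$ in $L^\infty(G)$. The function $\Psi=V+U$ belongs to $C^1(G)\cap H^2_{\rm loc}(G)$ and solves $-\Delta\Psi=\beta\rho$ with the same boundary condition.

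The third step is to show that $\rho=r(\Psi)$ a.e. Passing to the limit in $\nabla P_k(\Psi_k)=r_k(\Psi_k)\nabla\Psi_k$ gives $\nabla P(\Psi)=\rho\nabla\Psi$. On the open set $\{\nabla\Psi\ne0\}$, preimages of null sets under $\Psi$ are null, so $\nabla P(\Psi)=r(\Psi)\nabla\Psi$ a.e. Thus $\rho=r(\Psi)$ a.e.\ on this set.

On $\{\nabla\Psi=0\}$ the second derivatives of $\Psi$ vanish a.e., so $\rho=0$ a.e.\ there. But $\rho\ne0$ a.e.\ on the open set $\{\Psi\notin\cZ\}$. Indeed, by Lemma \ref{select}, the functions $r_k(\Psi_k)$ locally have a fixed sign on that set and stay away from zero for large $k$. Therefore $\Psi\in\cZ$ and $r(\Psi)=0=\rho$ a.e.\ on $\{\nabla\Psi=0\}$. We conclude that $(\Psi,\hat n(\Psi))$ is an equilibrium, which proves (i).

For an ordered electrolyte, $q_-\xi\le z\cdot n\le q_+\xi$ on $\cO$. Taking mean values gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} (iii)]
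We first construct a function $h$, harmonic near $\overline G$, such that
\begin{equation}\label{sub}
\big|\{x\in G:|h(x)-t|\le\delta\}\big|\le C\delta^{1/2}\qquad\text{for all }t\in\RR,\ \delta>0 .
\end{equation}
Let $\mathcal G$ be the Green function of $\mathbb T$, which is analytic on the connected set $\mathbb T\setminus\{0\}$. Consider the harmonic functions $\p_k\mathcal G(\cdot-y)$, where $1\le k\le d$ and $y$ lies in a closed ball disjoint from $\overline G$. Their gradients span $\RR^d$ at each point of $\overline G$. Otherwise some directional derivative of $\mathcal G$ would be constant on an open set, hence on $\mathbb T\setminus\{0\}$, contradicting its singularity at $0$.

By compactness, finitely many of these functions have the same property on a neighborhood of $\overline G$. By the parametric transversality theorem, almost every linear combination $h$ of them has only nondegenerate critical points there. Near each point of $\overline G$, a first or a second directional derivative of $h$ is then bounded away from zero. Estimating along lines in that direction gives \eqref{sub}.

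By the symmetry $(z,\Psi)\mapsto(-z,-\Psi)$ we may assume $Q\ge q_+$. For $K\ge1$ take
$$
N_\sigma\Sigma^*=\beta Q\,|G|/|\p G|-K\,\nabla h\cdot\nu ,
$$
which has the prescribed value of $Q$. Suppose that $(\Psi,n)$ is an equilibrium. Then $\Psi-Kh$ solves a Neumann problem with data bounded independently of $K$, so $\osc(\Psi-Kh)\le C$. Integrating \eqref{slow}, we find $M,c,C$, independent of $K$, such that
$$
0\le(Q-q_+)|G|\le C\,\big|\{|\Psi|\le M\}\big|-c\int_G(1+|\Psi|)^{-1/3}.
$$
In particular $\{|\Psi|\le M\}$ has positive measure, so that $|\Psi|\le CK$ in $G$. By \eqref{sub}, the right hand side is at most $CK^{-1/2}-cK^{-1/3}$. This is negative for large $K$, a contradiction.
\end{proof}

Any two equilibria $(\Psi,n)$ and $(\tilde\Psi,\tilde n)$ satisfy
\begin{equation}\label{energy}
\begin{split}
\int_G|\nabla(\Psi-\tilde\Psi)|^2&=\beta\int_G(\Psi-\tilde\Psi)\,z\cdot(n-\tilde n)\\
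&=-\beta\int_G\big(\mu(n)-\mu(\tilde n)\big)\cdot(n-\tilde n).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{dilute}]
Existence follows from Theorem \ref{exist}. In what follows $\xi_c$ is small, and the constants depend neither on $\xi_c$ nor on $b\le B$. The vector $\mu^\infty$ is bounded, so \eqref{comp} holds uniformly.

Consider a state at potential $\psi\le-M$, with $M$ large. By \eqref{comp}, $n_j\le Ce^{-M}n_N$ for $j<N$. Hence $z\cdot n\ge n_N/2$ and $\xi\le C\xi_cn_N$. If $\xi\le1/2$, then \eqref{comp} gives $n_N\ge ce^M$. Otherwise $n_N\ge c/\xi_c$. So we can fix $M$ such that $z\cdot n>Q$ for all small $\xi_c$. The case $\psi\ge M$ is symmetric, and Lemma \ref{max} shows that every equilibrium satisfies $|\Psi|\le M+\osc U$.

Using \eqref{comp} again, we get first $n_j\le C$, then $\xi=O(\xi_c)$, and then $n_j\ge c$. All equilibria thus take their values in a fixed box $[c,C]^N\subset\cO$. On this box,
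$$
s_j^2\le6\sum_k(\sigma_j/\sigma_k)^2b_kv_kn_k=O(\xi_c),\qquad w_j\le Bs_j,\qquad \frac{w_j}{D}\le\frac1{2n_j}.
$$
By Lemma \ref{lin}, $\mu'={\rm diag}(1/n_j)+O(\sqrt{\xi_c})$. So $\mu$ is strictly monotone on the box, and \eqref{energy} gives $n=\tilde n$ and then $\Psi=\tilde\Psi$.

The domain and the surface charge entered only through $Q$ and $\osc U$. For periodic data these are the same as in the unit cell.
\end{proof}

\section{A criterion for uniqueness}\label{sec6}

We introduce the map
$$
\Phi:\cO\times\RR\to\RR^N\times\RR,\qquad \Phi(n,\psi)=\big(\mu(n)+\psi z,\ z\cdot n\big).
$$
By \eqref{dets} its Jacobian determinant is $-\cB\det H/D$. By Lemma \ref{lin}, the sets $\mu(\cN)$ and $\Phi(\cN\times\RR)$ have measure zero. A state where $\cA\ne0$ lies on a unique local analytic branch $\psi\mapsto n(\psi)$ of states, along which
\begin{equation}\label{slope}
\frac{d}{d\psi}\,z\cdot n(\psi)=-z^T(\mu')^{-1}z=-\frac{\cB}{\cA}.
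\end{equation}

\begin{lemma}\label{mono}
If $\cA\ge0$ on $\cO$, then $\mu$ is a homeomorphism onto $\RR^N$. If moreover $\cB\ge0$ on $\cO$, then $r_m(\psi)=z\cdot\mu^{-1}(m-\psi z)$ is strictly decreasing for every $m\in\RR^N$.
\end{lemma}

\begin{proof}
Suppose that a fiber $\mu^{-1}(m)$ contains two points. Surround them by disjoint closed balls whose boundaries miss the fiber. On each ball, the degree of $\mu$ is constant over a neighborhood of $m$. This degree is at least one: points where $\cA>0$ are dense, so the image of the ball contains regular values arbitrarily close to $m$, and all preimages of a regular value count positively. A regular value close to $m$ then has at least two preimages, which contradicts Lemma \ref{degree}. So $\mu$ is a proper continuous bijection, hence a homeomorphism.

Now let $\cB\ge0$, and suppose that $r_m(\psi_1)<r_m(\psi_2)$ with $\psi_1<\psi_2$. After a small change of $m$, we can choose $q$ strictly between these two values with $(m,q)\notin\Phi(\cN\times\RR)$. By \eqref{slope}, $r_m'<0$ at every solution of $r_m=q$. This is impossible at the first solution after $\psi_1$. Hence every $r_m$ is nonincreasing.

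It remains to exclude that $r_m$ is constant on an interval of positive length. By Lemma \ref{asym}, a maximal such interval has a finite endpoint $\psi_0$, say on the right. The function $F(m-\psi z,\cdot)$ of \eqref{F} has exactly one zero $t(\psi)$, which is continuous in $\psi$. By the Weierstrass preparation and Newton--Puiseux theorems, there are an integer $k\ge1$ and a convergent real power series $T$ such that
$$
t(\psi_0-u^k)=T(u)\qquad\text{for small }u\ge0 .
$$
Take $k$ minimal. By analyticity and uniqueness of the zero, this identity holds for small $u<0$ as well. If $k$ were even, $T$ would be even and $k$ would not be minimal. So $k$ is odd. By \eqref{F}, $u\mapsto r_m(\psi_0-u^k)$ is analytic near $0$, and it is constant for small $u\ge0$. Thus $r_m$ is constant beyond $\psi_0$, a contradiction.
\end{proof}

For the converse we construct equilibria in narrow pores.

\begin{lemma}\label{narrow}
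Let $n^{(1)}(\psi)$ and $n^{(2)}(\psi)$ be analytic branches of states near $\psi_0$, and let $E\subset G$ be measurable. Define $n(x,\psi)=n^{(1)}(\psi)$ for $x\in E$ and $n(x,\psi)=n^{(2)}(\psi)$ otherwise. Let $\rho=z\cdot n$ and assume that
$$
\int_G\rho(x,\psi_0)\,dx=Q|G|,\qquad \int_G\p_\psi\rho(x,\psi_0)\,dx\ne0 .
$$
Then, for small $\beta$ and $N_\sigma\Sigma^*=\beta Q|G|/|\p G|$, there is an equilibrium $(\Psi,n(\cdot,\Psi))$, and $\Psi\to\psi_0$ uniformly as $\beta\to0$.
\end{lemma}

\begin{proof}
For $f\in L^\infty(G)$, let $\mathcal Tf$ be the solution with zero mean of $-\Delta u=f$, $\nabla u\cdot\nu=-|\p G|^{-1}\int_Gf$. The operator $\mathcal T$ is bounded on $L^\infty(G)$. It suffices to solve
$$
\Psi-\kappa-\beta\,\mathcal T\rho(\cdot,\Psi)=0,\qquad \int_G\rho(x,\Psi)\,dx=Q|G|
$$
for $(\Psi,\kappa)\in L^\infty(G)\times\RR$. At $\beta=0$, the pair $(\psi_0,\psi_0)$ is a solution. The derivative there is $(\dot\Psi,\dot\kappa)\mapsto(\dot\Psi-\dot\kappa,\int_G\p_\psi\rho\,\dot\Psi)$, which is invertible. The implicit function theorem applies.
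\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $\cA\ge0$ and $\cB\ge0$, then Lemma \ref{mono} and the first line of \eqref{energy} give $\Psi=\tilde\Psi$, and hence $n=\tilde n$. For the converse, Remark \ref{gauge} allows us to choose $\mu^\infty\in\RR^N$ freely.

Suppose first that $\cA<0$ somewhere. The set $\mu(\{\cA<0\})$ is open, so it contains a point $\mu^\infty\notin\mu(\cN)$. Since the degree is one, the fiber of $\mu^\infty$ also contains a point where $\cA>0$. We obtain two disjoint branches of states near $\psi_0=0$, and by \eqref{slope} both have a nonzero charge derivative. Choose $\vartheta\in(0,1)$ such that the average of these two derivatives, with weights $\vartheta$ and $1-\vartheta$, is nonzero. Apply Lemma \ref{narrow} to two essentially different sets $E$ of measure $\vartheta|G|$. This gives two different equilibria with the same data.

Suppose now that $\cA\ge0$ on $\cO$ and that $\cB<0$ somewhere. The set $\Phi(\{\cB<0\}\times\RR)$ is open, so it contains a point $(\mu^\infty,Q)\notin\Phi(\cN\times\RR)$. The continuous function $r=r_{\mu^\infty}$ has a nonzero derivative at every solution of $r=Q$, and a positive derivative at some solution $\psi_1$. Its limits at $-\infty$ and $+\infty$ are $q_+$ and $q_-$. If $Q<q_+$, there is another solution $\psi_2<\psi_1$. Otherwise $Q>q_-$, and there is another solution $\psi_2>\psi_1$. Lemma \ref{narrow} with $E=G$, applied at $\psi_1$ and at $\psi_2$, gives two equilibria with different potentials.
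\end{proof}

\section{Explicit thresholds}\label{sec7}

We now deduce Theorem \ref{thresh} from Theorem \ref{crit}. The functions $\cA$ and $\cB$ extend continuously to $\overline\cO\setminus\{0\}$, with $\lambda=1$ when $\xi=1$. To disprove the criterion it is thus enough to find a negative value on this larger set. We write $\xi_j=n_jv_j$.

\subsection{Two obstructions: proof of (i)}

Suppose that only a species $j$ with $b_j=b$ is present. Dropping the index, \eqref{basic} and \eqref{Aform} give
$$
\xi=\frac{s^3}{6w}=\frac{s^2(1+s)^2}{6b},\qquad \frac{\cA}{W}=a-\frac{w}{1+\xi p'(\xi)} .
$$
Since $a/w=\chi(s)/b$, this is negative for some $s$ when \eqref{bcr} fails.

If the electrolyte is not ordered, pick $i<k$ with $z_i/v_i>z_k/v_k$. Suppose that only these two species are present and that $\xi=1$. Then
$$
[f,h]=\xi_i\xi_k\Big(\frac{f_i}{v_i}-\frac{f_k}{v_k}\Big)(h_i-h_k).
$$
Hence $[z,w][w,z]=[z,z][w,w]$, and $\cB=D[z,z]<0$.

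\subsection{Binary electrolytes and equal diameters: proof of (ii)}

By the definition of $\bbin$, the condition $b\le\bbin$ implies
\begin{equation}\label{term}
w_j\le a_j+s_j^3/6=a_j+Wv_j\qquad\text{for all }j .
\end{equation}
Since $\lambda\ge1$, formula \eqref{Aform} gives $\cA\ge0$, for any $N$ and any diameters. If the diameters are equal, the form $[\cdot,\cdot]$ is symmetric and $[z,z]\ge(1-\lambda\xi)\sum_j n_jz_j^2>0$. In that case $\cA\ge0$ implies $\cB\ge0$.

Let $N=2$. Then $z^T{\rm adj}(\mu')z=u^T\mu'u$, where $u=(z_2,-z_1)$ has positive entries. Put $\tilde w_j=\min(w_j,a_j)$. We have $\sum_j n_j\tilde w_j^2\le D$, and $0\le w_j-\tilde w_j\le Wv_j$ by \eqref{term}. The Cauchy--Schwarz inequality yields
$$
D\sum_j\frac{u_j^2}{n_j}\ge(\tilde w\cdot u)^2\ge(w\cdot u)^2-2W(w\cdot u)(v\cdot u).
$$
Since $D\ge2W$, $p'\ge8$ and $w_j\le b/4<3$, it follows that
$$
u^T\mu'u\ge(v\cdot u)\big(p'(\xi)(u_1+u_2)-w\cdot u\big)>0 .
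$$
By \eqref{dets}, $\cB>0$.

For sharpness, let $b_2=b>\bbin$, and fix $\Gamma$ so that $w_2>a_2+s_2^3/6$. This fixes $W$, and the states with this $\Gamma$ are those satisfying $\sum_j n_jw_j=W$. Let $\sigma_1\to\infty$, and choose such states with $\xi\to1$. This is possible because $n_1\le1/v_1\to0$, $w_1\to0$ and $\xi_2\to s_2^3/(6w_2)<1$. In the limit,
$$
\frac{\cA}{W}=\sum_j\omega_j(a_j-w_j)+\lambda\sum_j\xi_jw_j\ \longrightarrow\ a_2-w_2+\frac{s_2^3}{6}<0 .
$$

\subsection{The critical coupling: proof of (iii)}

It remains to show that $\cA\ge0$ for $b\le\bcr$. All $s_j$ have a common value $s$, and all $a_j$ have a common value $a$. Write $w_j=\tau_j\bar w$, with $\bar w=bs/(1+s)^2$ and $1/100\le\tau_j\le1$. Put
$$
\delta=\sum_j\omega_j(1-\tau_j),\qquad \xi_0=\frac{s^3}{6\bar w}=\frac{s^2(1+s)^2}{6b}.
$$
By \eqref{basic}, $\xi=\xi_0\sum_j\omega_j/\tau_j$, so that $0\le\xi-\xi_0\le100\,\delta\xi_0$. We regard $\lambda$ as a function of $\xi$ and set $\vartheta=\min\big(\xi_0\lambda(\xi_0),1/10\big)$. Since $1/\lambda=\xi+1/p'$ and $p'$ is increasing,
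$$
\frac1{\xi_0\lambda(\xi)}\le\frac1\vartheta+100\,\delta,\qquad\text{hence}\qquad
\xi_0\lambda(\xi)\ge\vartheta-100\,\vartheta^2\delta\ge\vartheta-\delta .
$$
Therefore \eqref{Aform} gives
$$
\cA/W=a-\bar w(1-\delta)+\bar w\,\xi_0\lambda(\xi)\ge a-\bar w(1-\vartheta).
$$
If $\vartheta=\xi_0\lambda(\xi_0)$, the right hand side is nonnegative by \eqref{bcr}. If $\vartheta=1/10$, it is positive because $0.9\,b<11.52<\min\chi$.

\subsection{Ordered electrolytes: proof of (iv)}

Assume that the electrolyte is ordered and that $b\le5$. We already know that $\cA\ge0$. Let $\alpha_j=|z_j|$. Among the ions of one sign, $\alpha_j/\sigma_j^3$ is nondecreasing in $\alpha_j$. The same is then true of $\alpha_j/\sigma_j^2$, and of
$$
w_j/\alpha_j=L_B\Gamma\big(\alpha_j^{-1/2}+\Gamma\sigma_j\alpha_j^{-1/2}\big)^{-2}.
$$
So $\alpha_j$, $\alpha_j/v_j$, $w_j$ and $w_j/v_j$ are similarly ordered. Denote by $\sum_\pm$ the sums over cations and anions, and put
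\begin{gather*}
\rho_\pm=\sum\nolimits_\pm n_j\alpha_j,\qquad I_\pm=\sum\nolimits_\pm n_j\alpha_j^2,\\
S_\pm=\sum\nolimits_\pm n_j\alpha_jw_j,\qquad W_\pm=\sum\nolimits_\pm n_jw_j,\\
\phi_\pm=\lambda\sum\nolimits_\pm\xi_j,\qquad Z_\pm=\lambda\sum\nolimits_\pm\xi_j\alpha_j,\qquad X_\pm=\lambda\sum\nolimits_\pm\xi_jw_j .
\end{gather*}
Note that $\phi_++\phi_-<1$. Chebyshev's sum inequality with weights $\xi_j$ gives
$$
\rho_\pm Z_\pm\le\phi_\pm I_\pm,\qquad \rho_\pm X_\pm\le\phi_\pm S_\pm,\qquad W_\pm Z_\pm\le\phi_\pm S_\pm .
$$
Consequently
\begin{align*}
[z,z]&=I_++I_--(\rho_+-\rho_-)(Z_+-Z_-)\\
&\ge(1-\phi_+)I_++(1-\phi_-)I_-+\rho_-Z_+>0,\\
[z,w]&=S_+-S_--(\rho_+-\rho_-)(X_++X_-)\le S_++\rho_-X_+,\\
-[w,z]&=S_--S_++W(Z_+-Z_-)\le S_-+W_-Z_+ .
\end{align*}
If $[z,w][w,z]\ge0$, then $\cB\ge0$. Otherwise, changing $z$ into $-z$ if necessary, we may assume that $[z,w]>0>[w,z]$.

Let $k=\max_jw_j/\alpha_j$ and $S=S_++S_-$. Then $W_-\le k\rho_-$, $X_+\le kZ_+$ and $S_\pm\le kI_\pm$. In particular,
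$$
S_+S_-\le(2-\phi_+-\phi_-)S_+S_-\le kS\big((1-\phi_+)I_++(1-\phi_-)I_-\big).
$$
Multiplying the bounds for $[z,w]$ and $-[w,z]$, we obtain
$$
-[z,w][w,z]\le S_+S_-+\rho_-Z_+(kS+W_-X_+)\le(kS+W_-X_+)\,[z,z].
$$
It therefore suffices to prove that $\cA\ge kS+W_-X_+$. By \eqref{basic} and \eqref{Aform},
\begin{equation}\label{last}
\begin{split}
\frac{\cA-kS-W_-X_+}{W}\ge{}&\sum_j\omega_j(a_j-w_j-k\alpha_j)\\
&+\Big(\sum\nolimits_+\omega_j\Big)\sum\nolimits_+\omega_j\frac{s_j^3}{6}+\sum\nolimits_-\omega_j\frac{s_j^3}{6}.
\end{split}
\end{equation}
Since $\sqrt s/(1+s)^2\le3\sqrt3/16$ and $b\le5$, we have
$$
k\alpha_j=\max_i\frac{\sqrt{b_is_ib_js_j}}{(1+s_i)^2}\le\frac{13}{8}\sqrt{s_j}.
$$
We claim that, with $e_j=(\sqrt{s_j}-1)^+$,
$$
a_j-w_j-k\alpha_j\ge\frac18-\frac{13}{8}e_j .
$$
For $s_j\ge1$ this follows from $a_j\ge3$ and $w_j\le5/4$. For $s_j\le1$, put $u=1+s_j\le2$ and use $\sqrt{s_j}\le u/2$ to get
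$$
a_j-w_j-k\alpha_j-\frac18\ge\frac{(2-u)(13u^2-36u+40)}{16u^2}\ge0 .
$$
Finally, $(1+e)^6\ge12e$ and $(1+e)^3\ge6e$ for $e\ge0$. So $s_j^3/6\ge2e_j$ and $s_j^3/6\ge6e_j^2$ whenever $e_j>0$, and trivially otherwise. We use the first bound for the anions, and the second with the Cauchy--Schwarz inequality for the cations. With $E=\sum_+\omega_je_j$, the right hand side of \eqref{last} is at least $\frac18-\frac{13}{8}E+6E^2$, which is positive. Thus $\cB\ge0$. Together with (i), this proves the equivalence in (iv).

For the counterexample with $b=6$, take an integer $K\ge2$ and
$$
z=(-K,\,2K-1,\,2K),\qquad \sigma_2\ge\sigma_3=4\sigma_1,\qquad L_B=6\sigma_1/K^2 .
$$
This electrolyte is ordered, and $b_1=b_3=6\ge b_2$. Fix $\Gamma=1/\sigma_3$, so that
$$
w_1=\tfrac{24}{25},\qquad w_3=\tfrac32,\qquad a_3=3,\qquad Wv_1=\tfrac1{384},\qquad Wv_3=\tfrac16 .
$$
Fix $n_1=\eta W$ with $\eta>0$ small. Let $K\to\infty$ and $\sigma_2\to\infty$, and choose $n_2,n_3$ so that $\sum_j n_jw_j=W$ and $\xi\to1$. Then $n_2\to0$, $w_2\to0$ and $z/K\to\zeta=(-1,2,2)$. In the limit,
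$$
[f,h]=\sum_{j=1,3}n_jf_j\Big(h_j-\sum_{i=1}^3\xi_ih_i\Big),
$$
with $\xi_1=\eta/384$, $\xi_3=\frac19+O(\eta)$, $\xi_2=1-\xi_1-\xi_3$ and $n_3/W=\frac23+O(\eta)$. This gives
\begin{align*}
\cA/W&=\tfrac53+O(\eta),& [\zeta,\zeta]/W&=3\eta\cdot\tfrac{289}{288}+O(\eta^2),\\
[\zeta,w]/W&=\tfrac{16}{9}+O(\eta),& [w,\zeta]/W&=-3\eta\big(\tfrac{24}{25}-\tfrac1{384}\big)+O(\eta^2).
\end{align*}
Since $\frac53\cdot\frac{289}{288}<1.68<\frac{16}{9}\big(\frac{24}{25}-\frac1{384}\big)$, the limit of $\cB/K^2$ is negative for small $\eta$. Hence $\cB<0$ at some state when $K$ and $\sigma_2$ are large. This completes the proof of Theorem \ref{thresh}.\qed

\section{Conclusion}

Neither a small packing fraction nor a bound on the Bjerrum length is needed for the existence of an MSA equilibrium. It is enough that the counterions of highest valency have room to neutralize the walls. Uniqueness can be lost in two ways. When $\cA$ takes negative values, several states share the same potential. When $\cA\ge0$ but $\cB$ takes negative values, the charge density is not a monotone function of the potential. The latter happens at arbitrarily weak coupling in every electrolyte which is not ordered, so the simplified activity coefficients \eqref{activity} should be used with care for such mixtures near close packing.

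The criterion of Theorem \ref{crit} is exact for each electrolyte, and the thresholds in Theorem \ref{thresh} (ii) and (iii) are sharp. We have not determined the best constant in Theorem \ref{thresh} (iv); it lies between $5$ and $6$.

\begin{thebibliography}{99}

\bibitem{ABDMP} G. Allaire, R. Brizzi, J.-F. Dufr\^eche, A. Mikeli\'c, A. Piatnitski, Role of non-ideality for the ion transport in porous media: derivation of the macroscopic equations using upscaling, Physica D 282 (2014) 39--60; arXiv:1309.3679.

\bibitem{AMP} G. Allaire, A. Mikeli\'c, A. Piatnitski, Homogenization of the linearized ionic transport equations in rigid periodic porous media, J. Math. Phys. 51 (2010) 123103.

\bibitem{BAO} I. Borukhov, D. Andelman, H. Orland, Steric effects in electrolytes: a modified Poisson--Boltzmann equation, Phys. Rev. Lett. 79 (1997) 435--438.

\bibitem{Ch} K.-C. Chang, Variational methods for non-differentiable functionals and their applications to partial differential equations, J. Math. Anal. Appl. 80 (1981) 102--129.

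\bibitem{EJL} A. Ern, R. Joubaud, T. Leli\`evre, Mathematical study of non-ideal electrostatic correlations in equilibrium electrolytes, Nonlinearity 25 (2012) 1635--1652.

\bibitem{GT} E. Gonz\'alez-Tovar, Critical parameters of asymmetric primitive model electrolytes in the mean spherical approximation, Mol. Phys. 97 (1999) 1203--1206.

\bibitem{J} R. Joubaud, O. Bernard, A. Delville, A. Ern, B. Rotenberg, P. Turq, Numerical study of density functional theory with mean spherical approximation for ionic condensation in highly charged confined electrolytes, Phys. Rev. E 89 (2014) 062302.

\bibitem{LaL} E. M. Landesman, A. C. Lazer, Nonlinear perturbations of linear elliptic boundary value problems at resonance, J. Math. Mech. 19 (1970) 609--623.

\bibitem{Li} B. Li, Continuum electrostatics for ionic solutions with non-uniform ionic sizes, Nonlinearity 22 (2009) 811--833.

\bibitem{LE} T.-C. Lin, B. Eisenberg, Multiple solutions of steady-state Poisson--Nernst--Planck equations with steric effects, arXiv:1407.8252.

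\bibitem{LL} J.-H. Lyu, T.-C. Lin, PB-steric equations: a general model of Poisson--Boltzmann equations, arXiv:2311.10167.

\bibitem{MaP} A. C. Maggs, R. Podgornik, General theory of asymmetric steric interactions in electrostatic double layers, arXiv:1507.04533.

\bibitem{Ma} S. A. Marano, Elliptic boundary-value problems with discontinuous nonlinearities, Set-Valued Anal. 3 (1995) 167--180.

\bibitem{MP} A. Mikeli\'c, A. Piatnitski, Homogenization of the linearized ionic transport equations in random porous media, arXiv:2009.05556.

\bibitem{ZWL} S. Zhou, Z. Wang, B. Li, Mean-field description of ionic size effects with nonuniform ionic sizes: a numerical approach, Phys. Rev. E 84 (2011) 021901.

\end{thebibliography}
\end{document}
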